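\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\def\baselinestretch{1.2}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\case#1#2{\par\addvspace{\medskipamount}%
    \noindent \underline{\emph{Case #1. #2\,}}\par\smallskip}

\let\epsilon\varepsilon
\def\Z{\mathbb Z}
\def\LL{\mathcal L}
\def\F{\mathcal F}
\def\dist{\operatorname{dist}}

\begin{document}

\title{The gap between unknotting number and genus of 3-braid knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Lee proved that the unknotting number and the genus of a 3-braid knot
satisfy $u\le g$, and they listed the knots for which equality is possible.
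We show that either $u$ equals the 4-genus $g^*$, or $g-u$ is bounded below
linearly in the number of full twists and in the number of syllables of the braid.
We also show that $u=g^*$ for asymptotically at least half of all
3-braid knots of a given genus,
that almost all of them satisfy $u\le\max\{g^*,(\frac12+\epsilon)g\}$,
and that every 3-braid knot is within $10(g-u)$ crossing changes
of a knot in the list of Lee and Lee.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

For a knot $K$ in $S^3$, we write $u(K)$ for the \emph{unknotting number},
$g(K)$ for the \emph{genus} and $g^*(K)$ for the smooth \emph{4-genus}.
A \emph{3-braid knot} is a knot that is the closure of a braid on three strands.
Let $\LL$ be the set consisting of the strongly quasipositive 3-braid knots,
their mirror images, the figure-eight knot,
and the closures of $\sigma_1^i\sigma_2^j$ with $i$ and $j$ odd.
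E.-K.~Lee and S.-J.~Lee~\cite[Theorems 1.1 and 1.3]{LL13}
proved the following for every 3-braid knot $K$.
\begin{itemize}
\item[(A)] $u(K)\le g(K)$.
\item[(B)] If $u(K)=g(K)$, then $K\in\LL$.
\end{itemize}
They deduced that $g^*(K)=u(K)=g(K)$ when $K$ is strongly quasipositive.
For a knot outside $\LL$, their results give $u(K)\le g(K)-1$.
In related work, Greene~\cite{Gre09} studied 3-braid knots with unknotting number one,
and Baader, Lewark, Misev and Tru\"ol~\cite{BLMT23} determined
the 3-braid knots whose topological 4-genus equals their genus.

The purpose of this paper is to replace the gap of one
by a gap that grows linearly with the complexity of the knot.
By Murasugi~\cite{Mur74}, a 3-braid knot that is not a torus knot $T(3,j)$
is the closure of a braid
\begin{equation}\label{eq:nf}
\alpha=\Delta^{2d}\sigma_1^{p_1}\sigma_2^{-q_1}\cdots\sigma_1^{p_n}\sigma_2^{-q_n},
\qquad d\in\Z,\quad n,p_i,q_i\ge1,
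\end{equation}
where $\Delta^2$ is the full twist. Let $e$ be the exponent sum of $\alpha$, and put
$$
\nu=\min\Bigl\{\sum p_i+3d,\ \sum q_i-3d\Bigr\},\qquad
\kappa=\max\Bigl\{|d|,\ \Bigl\lfloor\frac{n-1}2\Bigr\rfloor\Bigr\}.
$$
If $\nu\le0$, then the knot or its mirror image is strongly quasipositive.
Otherwise, $\nu$ counts the letters of the less frequent sign
in a shortest word in band generators.

\begin{theorem}\label{thm:main}
If a knot $K$ is the closure of the braid \eqref{eq:nf}, then
$$u(K)\le\max\{\,g^*(K),\ g(K)-\kappa\,\}.$$
More precisely, if $\nu\ge0$, then
$g(K)-\nu\le g^*(K)\le u(K)\le g(K)-\min\{\nu,\kappa\}$.
\end{theorem}

When the two ends of this chain meet, the unknotting number is determined.

\begin{corollary}\label{cor:exact}
If $\nu\le\kappa$, then $g^*(K)=u(K)=|e|/2-1$.
\end{corollary}

The case $\nu\le0$ is \cite[Corollary 1.2]{LL13}.
The dependence on $d$ is optimal up to an additive constant:
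both statements become false if $|d|$ is replaced with $|d|+3$
(Example~\ref{eg:sharp}).

\medskip

For typical knots one can do much better.
Let $\mathcal C_g$ be the finite set of conjugacy classes of 3-braids
whose closure is a knot of genus $g$.
By Birman and Menasco~\cite{BM93}, different classes give different oriented knots,
apart from explicit families with at most three parameters.
Strongly quasipositive knots and their mirror images account for
only a proportion $O(1/g)$ of $\mathcal C_g$ (Lemma~\ref{lem:count}).

\begin{theorem}\label{thm:generic}
Let $K$ be the closure of a uniformly chosen element of $\mathcal C_g$,
and let $g\to\infty$.
\begin{enumerate}
\item[(i)] With probability at least $\frac12-o(1)$, we have $g^*(K)=u(K)=|e|/2-1$.
\item[(ii)] For each $\epsilon>0$, with probability $1-o(1)$, we have
$$u(K)\le\max\bigl\{\,g^*(K),\ (\tfrac12+\epsilon)\,g(K)\,\bigr\}.$$
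\end{enumerate}
\end{theorem}

Finally, we prove that (B) is stable.
Let $\dist(K,\LL)$ be the least number of crossing changes
that turn $K$ into a member of $\LL$.

\begin{theorem}\label{thm:stable}
Every 3-braid knot $K$ satisfies
$$u(K)\le g(K)-\tfrac1{10}\dist(K,\LL).$$
\end{theorem}

This inequality contains both (A) and (B),
and the linear order cannot be improved (Example~\ref{eg:linear}).
If $g(K)-u(K)=k$, then a nearest knot $K_0\in\LL$ cannot have much smaller genus,
because $g(K_0)\ge u(K_0)\ge g(K)-11k$.

The converse of (B) comes down to the connected sums
$K_{p,q}=T(2,2p+1)\,\sharp\,T(2,-2q-1)$ with $p,q\ge1$,
and Lee and Lee asked whether $u(K_{p,q})=p+q$.
Brittenham and Hermiller~\cite{BH25} showed that the answer is no when $p,q\ge3$.
Our theorems say nothing about these knots, and we leave the following open.

\medskip\noindent
\textbf{Question.}\ \
Does $u(K_{p,q})=p+q$ hold when $\min\{p,q\}\le2$?
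Is $p+q-u(K_{p,q})$ bounded?

\medskip

Here are the ideas behind the proofs.
Theorems~\ref{thm:main} and~\ref{thm:generic} rest on a single move, which we call folding.
It is the move of~\cite[Lemmas 4.1 and 4.2]{LL13},
followed by all the cancellations that it sets off.
Cancellations of this kind also underlie the description of
unknotting crossings in~\cite{Gre09}.
For Theorem~\ref{thm:main} we show that folds can be chosen
so that $\kappa$ decreases slowly.
For Theorem~\ref{thm:generic} we analyze a greedy folding algorithm on a random word.
For Theorem~\ref{thm:stable} we use the classical device of
lifting one arc of a diagram above the rest.

\section{The 3-braid group $B_3$}\label{sec:B3}

In $B_3=\langle\sigma_1,\sigma_2\mid\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\rangle$
we put
$$
R=\sigma_1,\qquad L=\sigma_2^{-1},\qquad
\Delta=\sigma_1\sigma_2\sigma_1,\qquad\delta=\sigma_2\sigma_1.
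$$
Conjugation by $\Delta$ exchanges $\sigma_1$ and $\sigma_2$,
and $\Delta^2=\delta^3$ is central.
The band generators $a_1=\sigma_1$, $a_2=\sigma_2$ and $a_3=\sigma_2\sigma_1\sigma_2^{-1}$,
indexed modulo 3, satisfy $\delta^{-1}a_i=a_{i+1}\delta^{-1}$.
Closures of positive words in band generators are called \emph{strongly quasipositive}.
Unless stated otherwise, a \emph{word} is a word in the letters $R$ and $L$,
without inverses. The closure of a braid $\alpha$ is denoted by $\hat\alpha$.

\begin{theorem}[Murasugi~\cite{Mur74}]\label{thm:mur}
A 3-braid whose closure is a knot is conjugate either to $\delta^j$ with $3\nmid j$
or to $\Delta^{2d}W$ for a word $W$, but not to both.
The conjugacy class determines $j$ in the first case,
and it determines $d$ and the cyclic word $W$ in the second.
\end{theorem}

\begin{definition}[normal form]
A \emph{normal form} is a braid $\delta^j$ or $\Delta^{2d}W$ whose closure is a knot.
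If $W$ has $r$ letters $R$ and $l$ letters $L$, we put
$$c=r+l,\qquad m_+=r+3d,\qquad m_-=l-3d.$$
For $\delta^j$ we put $c=0$ and $m_\pm=\pm j$.
In both cases $\nu=\min\{m_+,m_-\}$, so that
$$c=m_++m_-,\qquad e=m_+-m_-,\qquad |e|=c-2\nu.$$
The data of a second normal form $\alpha'$ are written $c'$, $m'_\pm$, and so on.
\end{definition}

The permutation of a normal form $\Delta^{2d}W$ is a 3-cycle.
Hence $c$ is even, $W$ contains both letters,
and some maximal run of letters $R$ in the cyclic word $W$ has odd length.
Up to cyclic permutation, $\Delta^{2d}W$ is as in \eqref{eq:nf}.

The automorphism $\sigma_1\mapsto\sigma_2^{-1}$, $\sigma_2\mapsto\sigma_1^{-1}$
replaces the closure with its mirror image.
It exchanges $R$ with $L$, $d$ with $-d$, and $m_+$ with $m_-$.
We refer to it as \emph{mirror symmetry}.

\begin{lemma}\label{lem:genus}
If $\alpha$ is a normal form, then $g(\hat\alpha)=c/2-1+\max\{0,-\nu\}$.
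If $\nu\le0$, then $\hat\alpha$ or its mirror image is strongly quasipositive.
\end{lemma}

\begin{proof}
The closure of $\delta^j$ is $T(3,j)$, for which both claims hold.
Let $\alpha=\Delta^{2d}W$, where we may assume that $W$ ends with $L$.
Substitute $R=a_1$ and $L=a_1\delta^{-1}$, and move the letters $\delta^{-1}$ to the right.
This gives $\alpha=P\delta^{-m_-}$, where $P=a_{i_1}\cdots a_{i_c}$
has $l$ syllables and $i_{j+1}-i_j\in\{0,1\}$.
The second claim follows when $m_-\le0$, and by mirror symmetry when $m_+\le0$.

For a word $P$ of this kind with $l$ syllables and an integer $m$ with
$l-m\not\equiv2\bmod3$, a knot that is the closure of $\delta^{-m}P$
has genus $\frac12\max\{c,|c-2m|\}-1$.
This is due to Bennequin~\cite{Ben83} and Xu~\cite{Xu92};
see \cite[Lemmas 2.11 and 2.12]{LL13}.
Since $l-m_-=3d$ and $|c-2m_-|=c-2\nu$, the first claim follows.
\end{proof}

\begin{definition}[saving]
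The \emph{saving} of a normal form $\alpha$ is $s=c/2-1-u(\hat\alpha)$.
\end{definition}

If $\nu\ge0$, then $s=g(\hat\alpha)-u(\hat\alpha)$.
The slice-Bennequin inequality of Rudolph~\cite{Rud93} states that
\begin{equation}\label{eq:sb}
g^*(\hat\alpha)\ge|e|/2-1=c/2-1-\nu.
\end{equation}
Together with $g^*\le u$, (A) and Lemma~\ref{lem:genus}, it yields
\begin{equation}\label{eq:basic}
\min\{0,\nu\}\le s\le\nu.
\end{equation}
Moreover, if $s=\nu$, then $g^*(\hat\alpha)=u(\hat\alpha)=|e|/2-1$.

\begin{definition}[hairpin and fold]
A \emph{hairpin} is a word $LR^{2k-1}L$ with $k\ge1$.
A \emph{fold} of \emph{depth} $N\ge1$ is a word
$$U=x_N\cdots x_1\cdot LR^{2k-1}L\cdot y_1\cdots y_N$$
whose letters satisfy $x_i\ne y_i$ for $i<N$ and $x_N=y_N$.
We call the displayed hairpin its \emph{center}.
To \emph{perform} the fold is to replace $U$ with $L$ if $x_N=R$,
and with $R$ if $x_N=L$.
Exchanging the two letters throughout defines \emph{mirror folds}.
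\end{definition}

A subword of a cyclic word is understood to use each position at most once.

\begin{lemma}\label{lem:fold}
Let $\alpha=\Delta^{2d}W$ be a normal form,
and let $LR^{2k-1}L$ be a hairpin in the cyclic word $W$.
Then $k$ crossing changes turn $\hat\alpha$ into the closure of a normal form $\alpha'$
such that, for some $N\ge1$,
\begin{equation}\label{eq:fold}
c'=c-2k-2N,\quad m_-'=m_--N,\quad m_+'=m_+-2k-N,\quad s\ge N+s'.
\end{equation}
\begin{enumerate}
\item[(i)] If the hairpin is the center of a fold, then $N$ is its depth and
$\alpha'=\Delta^{2d'}W'$, where $W'$ results from performing the fold.
If $x_N=R$, then $d'=d$ and $l'=l-N$.
If $x_N=L$, then $d'=d-1$ and $l'=l-N-3$.
\item[(ii)] Otherwise, $\alpha'$ is a power of $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
After $k$ crossing changes, the hairpin becomes $LR^{-1}L=\Delta^{-1}$.
The braid relation gives
$$
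R\Delta^{-1}L=L\Delta^{-1}R=\Delta^{-1},\qquad
R\Delta^{-1}R=L,\qquad L\Delta^{-1}L=\Delta^{-2}R,
$$
which proves (i).
The number of letters outside the hairpin is odd. Thus, in case (ii),
$$W=LR^{2k-1}L\cdot y_1\cdots y_{N-1}\,z\,x_{N-1}\cdots x_1$$
as a cyclic word, where $z$ is a letter and $x_i\ne y_i$ for all $i$.
The new braid is then conjugate to $\Delta^{2d-1}z$,
which equals $\delta^{3d-1}$ or $\delta^{3d-2}$.

In both cases $c'=c-2k-2N$ and $e'=e-2k$, and these determine $m'_\pm$.
The inequality for $s$ is a restatement of $u(\hat\alpha)\le k+u(\hat\alpha')$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Call a fold in a cyclic word \emph{exceptional} if it equals
$R\cdot LR^{2k-1}L\cdot R$ and is both preceded and followed by $L$.

\begin{lemma}\label{lem:syl}
Performing a non-exceptional fold of depth $N$ in a normal form gives $n'\ge n-2N$.
\end{lemma}

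\begin{proof}
The cyclic word $W$ has exactly $2n$ pairs of adjacent letters that differ.
Of the pairs that meet the fold, two lie in the center,
at most $2N$ others lie in the fold, and at most two cross its ends.
Hence $2n-2n'\le2N+4$, which suffices for $N\ge2$.
For $N=1$, all six pairs occur only if the fold is exceptional.
So $2n-2n'\le5$, that is, $n'\ge n-2$.
\end{proof}

\begin{proposition}\label{prop:main}
Every normal form $\Delta^{2d}W$ satisfies $s\ge\min\{\nu,\kappa\}$.
\end{proposition}

\begin{proof}
We argue by induction on $c$.
If $\nu\le0$ or $\kappa=0$, the claim is part of \eqref{eq:basic}.
So let $\nu,\kappa\ge1$. By mirror symmetry, let $d\ge0$.
Then $d\ge1$ or $n\ge3$.
In either case $l\ge2$, because $l\ge\nu+3d$ and $l\ge n$.
Hence a run of letters $R$ of odd length gives a hairpin.

For any hairpin $LR^{2k-1}L$ we have $r\ge(2k-1)+(n-1)$, and therefore
$$m_+-2k\ge n+3d-2\ge\kappa.$$
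By \eqref{eq:fold}, the resulting normal form $\alpha'$ satisfies
\begin{equation}\label{eq:nu}
N+\nu'=\min\{m_-,\,m_+-2k\}\ge\min\{\nu,\kappa\}.
\end{equation}

\case{1}{Some hairpin is not the center of a fold}
Here $\alpha'$ is a power of $\delta$, so $\nu'<0$ and $s'=\nu'$.
The claim follows from $s\ge N+s'$ and \eqref{eq:nu}.

\case{2}{Some fold is not exceptional}
Perform this fold. By the induction hypothesis, $s\ge N+\min\{\nu',\kappa'\}$.
Since $d'\ge d-1$ and $n'\ge n-2N$, we have $N+\kappa'\ge\kappa$.
Now \eqref{eq:nu} gives the claim.

\case{3}{Every hairpin is the center of an exceptional fold}
The run of letters $R$ in a hairpin is then followed by $LRL$, which is again a hairpin.
Going around the cyclic word, we find $W=(RL)^n$.
As $W$ contains a fold and the closure is a knot, $n\ge4$ and $3\nmid n$.
A fold with $k=N=1$ gives
$$\alpha'=\Delta^{2d}(RL)^{n-4}RL^3.$$

If $n=4$, or if $n=5$ and $d\ge1$, then $\kappa\le d+1\le\kappa'+1$,
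and we conclude as in Case 2.

If $n=5$ and $d=0$, then one more crossing change turns $\alpha'$ into
$\sigma_1\sigma_2\sigma_1\sigma_2^{-3}=\sigma_2\sigma_1\sigma_2^{-2}$,
which closes to the unknot. Thus $s\ge4-2=\kappa$.

If $n\ge7$, write $\alpha'=\Delta^{2d}(RL)^{n-6}R\cdot(LR\cdot LRL\cdot LL)$.
The last factor is a fold with $k=1$ and $N=2$, and performing it gives
$\alpha''=\Delta^{2d-2}(RL)^{n-6}R^2$. We have
$$
3+\kappa''\ge\kappa,\qquad 3+m_-''=m_-\ge\nu,\qquad 3+m_+''=n+3d-4\ge\kappa.
$$
By the induction hypothesis, $s\ge3+\min\{\nu'',\kappa''\}\ge\min\{\nu,\kappa\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:exact}]
If $\nu\le\kappa$, then $s=\nu$ by Proposition~\ref{prop:main} and \eqref{eq:basic},
so $g^*(K)=u(K)=|e|/2-1$.
If $\nu\ge0$, then $g(K)=c/2-1$, and the chain of inequalities in the theorem
follows from \eqref{eq:sb} and Proposition~\ref{prop:main}.
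In particular, $u(K)\le g(K)-\kappa$ when $\nu>\kappa$.
\end{proof}

To test sharpness, we use the signature $\sigma$ and the invariant $\tau$
of Ozsv\'ath and Szab\'o~\cite{OS03}.
Changing a positive crossing to a negative one
lowers each of $\tau$ and $-\sigma/2$ by 0 or 1.
For the closure of a normal form $\Delta^{2d}W$, one has
$\sigma=l-r-4d$ by Erle~\cite{Erl99}
and $|\tau-e/2|\le1$ by Livingston~\cite{Liv04}.

\begin{example}\label{eg:sharp}
For $d\ge2$, let $K$ be the closure of $\Delta^{2d}RL^{4d+3}$.
Then $g(K)=2d+1$, $\nu=d+3$, $\kappa=d$ and $e=2d-2$.
Since $\tau(K)\ge d-2$, an unknotting sequence changes at least $d-2$ positive crossings.
Since $\sigma(K)=2$, it also changes a negative crossing.
With Theorem~\ref{thm:main} this gives
$$d\le g(K)-u(K)\le d+2<\nu.$$
\end{example}

\section{Proof of Theorem~\ref{thm:generic}}\label{sec:generic}

\begin{definition}[total depth]
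For a word $V$, not regarded as cyclic, let $D(V)$ be the largest sum of depths
of a sequence of folds that can be performed one after another, starting from $V$.
\end{definition}

Clearly $0\le D(V)\le|V|$ and $D(V_1V_2)\ge D(V_1)+D(V_2)$.
Consider a bi-infinite word whose letters are independent and uniformly distributed,
and write $D[a,b)$ for the total depth of the subword in positions $a,\ldots,b-1$.
By the subadditive ergodic theorem of Kingman~\cite{Kin68}, applied to $-D$,
there is a constant $\gamma$ such that $D[0,h)/h\to\gamma$ almost surely.

\begin{proposition}\label{prop:gamma}
$\gamma\ge1/4$.
\end{proposition}

We prove this with the following algorithm.
Write the bi-infinite word as $XY$, where $X$ occupies the negative positions.
We keep a \emph{stack}, which is a left-infinite word and initially equals $X$.
To \emph{read} a letter is to move the next letter of $Y$ to the right end of the stack.
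A \emph{round} has two steps.
\begin{enumerate}
\item[(a)] Read letters until the letter just read completes a hairpin
at the end of the stack.
Let $x_1,x_2,\ldots$ be the letters before this hairpin, from right to left.
\item[(b)] Read letters $y_1,y_2,\ldots$ until $y_N=x_N$.
The stack now ends with a fold. Perform it.
\end{enumerate}
For the $j$-th round, let $N_j$ be the depth of the fold and
$A_j$ the number of letters $L$ read.
Put $B_j=1$ if $x_N=L$, and $B_j=0$ otherwise.

\begin{lemma}\label{lem:round}
There is a filtration $(\F_j)_{j\ge0}$ such that
$N_j$, $A_j$ and $B_j$ are $\F_j$-measurable,
have uniformly bounded second moments, and satisfy
$$
\mathbb E[N_j\mid\F_{j-1}]=2,\qquad
\mathbb E[A_j\mid\F_{j-1}]\le4,\qquad
\mathbb E[B_j\mid\F_{j-1}]\le2/3.
$$
\end{lemma}

\begin{proof}
A \emph{gap} is a possibly empty run of letters $R$ between two consecutive letters $L$.
The \emph{tail} of the stack is the run after its last $L$.
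In a random word, the number of letters $R$ before the next $L$ has the form $b+2h$,
where $b\in\{0,1\}$ and $h\ge0$ are independent, with
\begin{equation}\label{eq:geom}
\mathbb P(b=1)=1/3,\qquad \mathbb P(h\ge t)=4^{-t}\quad(t=0,1,2,\ldots).
\end{equation}
Let $\F_0$ record the length of the tail of $X$ and the parities of all its gaps.
To obtain $\F_j$ from $\F_{j-1}$, record in turn the parities of the runs read in step (a),
the depth $N$, the letters $x_1,\ldots,x_N$, and the length of the new tail.
These data determine $N_j$, $A_j$ and $B_j$.

We claim that the following holds, conditionally on the recorded data,
before and after each step.
\begin{quote}\em
The unread letters are independent, uniform and independent of the stack.
The gaps of the stack have independent lengths of the form $b+2h$,
where the integer $b\ge0$ is known and $h$ is distributed as in \eqref{eq:geom}.
\end{quote}
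This is true at the start.
In step (a), the first new gap is the known tail followed by a fresh run,
and the other new gaps are fresh runs.
The end of the step depends only on their parities, so the claim persists.
In step (b), the events $y_i=x_i$ are independent and have probability $1/2$,
whatever the stack is.
Thus $N$ is independent of the stack, and $\mathbb P(N=t)=2^{-t}$.
The letters $x_1,\ldots,x_N$ determine the gaps that are removed completely.
If $x_N=R$, they also give a lower bound for the length of one more gap.
What remains of that gap again has the required form,
because the distribution of $h$ is memoryless.
If $x_N=L$, the next gap becomes part of the tail. The claim follows.

In particular, $N_j$ has conditional mean 2.
In step (a), each successive letter $L$ completes a hairpin
with conditional probability at least $1/3$,
so on average at most three letters $L$ are read.
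In step (b), the average number is $\sum_{t\ge1}\frac12\mathbb P(N\ge t)=1$.
This proves the estimate for $A_j$,
and the geometric tails bound the second moments.

Finally, let $w_1,w_2,\ldots$ be the lengths of the gaps
before the hairpin, from right to left.
Conditionally on the data recorded up to the end of step (a),
they are independent and $\mathbb E[2^{-w_i}]\le\mathbb E[4^{-h}]=4/5$.
The $i$-th letter $L$ among $x_1,x_2,\ldots$ has index $i+w_1+\cdots+w_i$.
Hence the conditional probability of $x_N=L$ is
\[
\sum_{i\ge1}\mathbb E\bigl[2^{-(i+w_1+\cdots+w_i)}\bigr]
\le\sum_{i\ge1}(2/5)^i=2/3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gamma}]
Apply the strong law of large numbers for martingale differences
with bounded second moments.
By Lemma~\ref{lem:round}, almost surely and uniformly in $0\le i\le t$,
\begin{equation}\label{eq:lln}
\sum_{j\le t}N_j=2t+o(t),\quad
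\sum_{j\le i}(N_j+3B_j)\le4i+o(t),\quad
\sum_{i<j\le t}A_j\le4(t-i)+o(t).
\end{equation}

Let $V_t$ be the subword of $XY$ formed by the letters of $X$ removed,
and the letters of $Y$ read, during the first $t$ rounds.
The first $t$ folds take place inside $V_t$, so $D(V_t)\ge2t+o(t)$.

Let $i\le t$ be the last of these rounds that removes a letter of $X$,
and let $i=0$ if there is none.
The first $i$ folds reduce $V_i$ to at most one letter.
The $j$-th fold lowers the number of letters $L$ by $N_j+3B_j$,
as in Lemma~\ref{lem:fold}(i).
Hence, by \eqref{eq:lln}, the number of letters $L$ in $V_t$ is at most
$$1+\sum_{j\le i}(N_j+3B_j)+\sum_{i<j\le t}A_j\le4t+o(t).$$
The letter $L$ has density $1/2$ in both $X$ and $Y$. Therefore $|V_t|\le8t+o(t)$.

It remains to compare $D(V_t)$ with $\gamma|V_t|$.
Given $\eta>0$, choose $h_0$ such that, with positive probability,
$D[0,h)\le(\gamma+\eta)h$ for all $h\ge h_0$.
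Call a position $a$ \emph{regular} if $D[a,a+h)\le(\gamma+\eta)h$ for all $h\ge h_0$.
By the ergodic theorem, the regular positions almost surely have
a positive density among the negative integers.
So $V_t$ can be extended to the left by $o(t)$ letters
so as to start at a regular position.
Extending a word does not decrease $D$, and $|V_t|\to\infty$. Thus
$$2t+o(t)\le D(V_t)\le(\gamma+\eta)(8t+o(t)).$$
Letting $t\to\infty$ and then $\eta\to0$, we obtain $\gamma\ge1/4$.
\end{proof}

Let $\Omega_c$ be the set of words of even length $c$ whose permutation is a 3-cycle.
It contains at least half of all words of length $c$,
since at least two of the four choices of the last two letters give a 3-cycle.

\begin{lemma}\label{lem:count}
Let $c=2g+2$. Choose $W\in\Omega_c$ uniformly,
and then choose $d$ uniformly among the integers with $0<l-3d<c$.
The distribution of the conjugacy class of $\Delta^{2d}W$ is within $o(1)$
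of the uniform distribution on $\mathcal C_g$ in total variation.
The proportion of classes in $\mathcal C_g$ with $u=g$ is $O(1/g)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:mur} and Lemma~\ref{lem:genus},
the classes in $\mathcal C_g$ with $\nu>0$ correspond bijectively to
the pairs $(W,d)$ in the statement, with $W$ taken up to cyclic permutation.
Each $W$ admits $c/3+O(1)$ values of $d$,
and all but $O(c2^{c/2})$ words have $c$ distinct cyclic permutations.
So there are $(1/3+o(1))|\Omega_c|$ such classes,
and all but a proportion $o(1)$ of them are chosen with asymptotically equal probability.

For a class with $\nu\le0$ other than a power of $\delta$, the word has length at most $c$,
and each cyclic word occurs with at most two values of $d$.
There are $O(2^c/c)$ cyclic words of length at most $c$, which proves the first claim.
A class with $\nu>0$ and $u=g$ has $d=0$ by Theorem~\ref{thm:main},
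which proves the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Fix $0<\epsilon<1/8$ and an integer $M\ge1/\epsilon$.
Choose $W$ and $d$ as in Lemma~\ref{lem:count},
and cut $W$ into $M$ blocks of lengths $\lfloor c/M\rfloor$ or $\lceil c/M\rceil$.
Call $W$ \emph{good} if each block $V$ admits a sequence of folds,
and also a sequence of mirror folds,
whose depths add up to at least $(1/4-\epsilon)|V|$.
By Proposition~\ref{prop:gamma} and mirror symmetry,
a uniformly chosen word of length $c$ is good with probability $1-o(1)$.
The same holds in $\Omega_c$, because $|\Omega_c|\ge2^{c-1}$.

Let $W$ be good. Perform one of the two sequences in each block.
We obtain a normal form $\alpha'$, and the sum of all depths is $S\ge(1/4-\epsilon)c$.
By \eqref{eq:fold} and \eqref{eq:basic},
\begin{equation}\label{eq:blocks}
g(K)-u(K)=s\ge S+\min\{0,m_+',m_-'\}.
\end{equation}

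\case{1}{$\nu\le(1/4-\epsilon)c$}
By mirror symmetry, let $\nu=m_-$. Use ordinary folds in all blocks.
Then $m_-'=\nu-S\le0$ and $m_+'=c'-m_-'\ge0$, so \eqref{eq:blocks} reads $s\ge\nu$.
Hence $g^*(K)=u(K)=|e|/2-1$.

\case{2}{$\nu>(1/4-\epsilon)c$}
By mirror symmetry, let $d\ge0$. Treat the blocks one at a time.
Use ordinary folds if the current exponent of $\Delta^2$ is nonnegative,
and mirror folds if it is negative.
A fold lowers this exponent by 0 or 1, a mirror fold raises it by 0 or 1,
and each shortens the word by at least four letters.
So a block changes the exponent by at most $b=\frac14\lceil c/M\rceil$,
and $3b\le\epsilon c$ for large $c$.

It follows that $d'\ge-b$, so $m_+'\ge3d'\ge-\epsilon c$.
If mirror folds were used, then also $d'\le b$, so $m_-'\ge-3d'\ge-\epsilon c$.
If they were not, then $S+m_-'=m_-\ge\nu$.
Either way, \eqref{eq:blocks} gives $s\ge(1/4-2\epsilon)c$,
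and therefore $u(K)\le(1/2+4\epsilon)g$.

\medskip
Given $W$, the number $m_-$ is uniformly distributed
in a residue class modulo 3 in the interval $(0,c)$.
Thus Case 1 has probability $1/2-2\epsilon+o(1)$.
Since $\epsilon$ is arbitrary, both (i) and (ii) follow.
\end{proof}

\section{Proof of Theorem~\ref{thm:stable}}\label{sec:stable}

\begin{lemma}\label{lem:near}
If $\alpha$ is a normal form with $\nu\ge0$, then
$\dist(\hat\alpha,\LL)\le\lceil\nu/2\rceil$.
\end{lemma}

\begin{proof}
By mirror symmetry, let $\nu=m_-$.
A normal form with $m_-\le0$ has its closure in $\LL$.
It is therefore enough to show that, for any normal form whose closure is not in $\LL$,
one crossing change lowers $m_-$ by at least 2.
Such a normal form is $\Delta^{2d}W$ with $c\ge4$,
because $\Delta^{2d}RL$ either closes to the unknot or has $\nu<0$.
If the cyclic word $W$ contains $LL$, a crossing change deletes these two letters.
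If not, it contains $RLR$, and the mirror version of Lemma~\ref{lem:fold}
with $k=1$ lowers $m_-$ by $2+N$.
\end{proof}

In the next definition and two lemmas, $K$ is the closure of a normal form $W$ with $d=0$.
Thus $g(K)=c/2-1$ and $\nu=\min\{r,l\}$.

\begin{definition}[mark and window]
Parametrize the closed braid by $\mathbb R/3\Z$,
so that the parameter modulo 1 is the angle around the axis.
Arrange that different crossings occur at different angles.
At the angle of a crossing, exactly one of the three points of $K$
does not take part in the crossing.
We call this point a \emph{mark} and give it the sign of the crossing.
A \emph{window} is an arc $[x,x+1]\subset\mathbb R/3\Z$
such that there is no crossing at angle $x$.
\end{definition}

\begin{lemma}\label{lem:window}
If some window contains at least $a$ marks of each sign, then $u(K)\le g(K)-a+1$.
\end{lemma}

\begin{proof}
Cut the closed braid open at the angle where the window starts.
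The window becomes one of the three strands.
Its marks, say $w$ in number, correspond to the crossings between the other two strands.
The sum $e_0$ of their signs satisfies $|e_0|\le w-2a$.
The remaining $c-w$ crossings involve the window.
By changing at most half of them, we make the window pass always over or always under.
The window starts or ends in an outer position,
so the new braid is a product of some $\sigma_i^{e_0}$
and at most two further letters $\sigma_j^{\pm1}$.
Its closure has genus at most $|e_0|/2$. By (A),
\[
u(K)\le\frac{c-w}2+\frac{w-2a}2=g(K)-a+1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sum}
Let $a\ge0$ be an integer.
If no window contains more than $a$ marks of each sign, then $\dist(K,\LL)\le3a$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:near}, we may assume that $r,l>6a$.
Three windows cover $K$.
So there are a window $Q_+$ with more than $2a$ positive marks
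and a window $Q_-$ with more than $2a$ negative marks.
By hypothesis, $Q_-$ has at most $a$ positive marks.

Slide a window forward from $Q_+$ to $Q_-$.
Marks enter and leave one at a time, because each angle carries at most one mark.
Stop just after the number of positive marks first drops to $a$, and call this window $Q_1$.
Immediately before, there were at most $a$ negative marks by hypothesis.
Thus $Q_1$ has at most $a$ marks of each sign.
Sliding forward from $Q_-$ to $Q_+$, we find in the same way
a window $Q_2$ with at most $a$ marks of each sign.

The windows $Q_+,Q_1,Q_-,Q_2$ start in this cyclic order.
If $Q_1$ and $Q_2$ met, their union would contain $Q_+$ or $Q_-$,
which has too many marks of one sign.
Hence, after shifting the parameter,
$$Q_1=[\lambda,\lambda+1],\qquad Q_2=[2,3],\qquad 0<\lambda<1.$$
Divide $K$ into the arcs $H_1=[1,2+\lambda]$ and $H_2=[2+\lambda,4]$.
\begin{itemize}
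\item At an angle $\theta\in(0,\lambda)$, the only point of $H_2$ is $\theta$.
The other two points are $\theta+1\in Q_1$ and $\theta+2\in Q_2$.
\item At an angle $\theta\in(\lambda,1)$, the only point of $H_1$ is $\theta+1$.
The other two points are $\theta\in Q_1$ and $\theta+2\in Q_2$.
\end{itemize}
So each crossing between $H_1$ and $H_2$ has its mark in $Q_1\cup Q_2$,
and there are at most $4a$ such crossings.
After at most $2a$ crossing changes, one of the two arcs passes
over the other at all of them.

We can realize the new diagram by a closed braid whose height above the projection plane
is positive in the interior of one arc and negative in the interior of the other.
Now order the three points at each angle by height,
which amounts to viewing the braid from the side.
At the angles $0$ and $\lambda$, the three heights are distinct.
For angles in $(0,\lambda)$, only the two points of $H_1$ can exchange places,
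and for angles in $(\lambda,1)$, only the two points of $H_2$ can.
One of these pairs is the upper pair, and the other is the lower pair.
Hence the braid is conjugate to some $\sigma_1^i\sigma_2^j$, and its closure lies in $\LL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Put $k=g(K)-u(K)$. By (A) and (B), we may assume that $k\ge1$ and $K\notin\LL$.
It suffices to prove
$$\dist(K,\LL)\le7k+3.$$
Let $K$ be the closure of a normal form $\Delta^{2d}W$.
Then $\nu>0$, and by mirror symmetry we may take $d\ge0$.
If $\nu\le2k+2$, then Lemma~\ref{lem:near} applies.
So let $\nu>2k+2$. Theorem~\ref{thm:main} now gives $\kappa\le k$, that is,
$$d\le k\quad\mbox{and}\quad n\le2k+2.$$

Since $l\ge\nu+3d>n+2d$, the cyclic word $W$ contains
at least $(l-n)/2\ge d$ disjoint subwords $LL$.
One crossing change turns $\Delta^2L^2=\sigma_1\sigma_2^2\sigma_1$ into $R^2$.
Hence $d$ crossing changes turn $K$ into the closure $K_1$
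of a word of length $c$ with no full twists.
We have $g(K_1)=g(K)$ and $u(K_1)\ge g(K_1)-k-d$.
By Lemma~\ref{lem:window}, no window of $K_1$ contains
more than $k+d+1$ marks of each sign. By Lemma~\ref{lem:sum},
\[
\dist(K,\LL)\le d+3(k+d+1)\le7k+3.\qedhere
\]
\end{proof}

\begin{example}\label{eg:linear}
A crossing change alters $f=|\sigma|/2-|\tau|$ by at most 2.
We have $f\le0$ on $\LL$.
Indeed, $|\tau|=g$ for strongly quasipositive knots and their mirror images~\cite{Liv04},
while the other members of $\LL$ are alternating
and so satisfy $\tau=-\sigma/2$~\cite{OS03}.
For $d\ge1$, the closure $K$ of $\Delta^{2d}RL^{6d-1}$ has
$g(K)=3d-1$, $\sigma(K)=2d-2$ and $|\tau(K)|\le2$. Thus
$$\dist(K,\LL)\ge(d-3)/2\quad\mbox{and}\quad g(K)-u(K)<3d.$$
So $\dist(K,\LL)$ is not bounded by any sublinear function of $g(K)-u(K)$.
\end{example}

\begin{thebibliography}{BLMT23}

\bibitem[BLMT23]{BLMT23}
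S.~Baader, L.~Lewark, F.~Misev and P.~Tru\"ol,
\emph{3-braid knots with maximal 4-genus},
arXiv:2303.11918.

\bibitem[Ben83]{Ben83}
D.~Bennequin,
\emph{Entrelacements et \'equations de Pfaff},
Ast\'erisque \textbf{107--108} (1983) 87--161.

\bibitem[BM93]{BM93}
J.S.~Birman and W.W.~Menasco,
\emph{Studying links via closed braids III: classifying links which are closed 3-braids},
Pacific J.~Math.\ \textbf{161} (1993) 25--113.

\bibitem[BH25]{BH25}
M.~Brittenham and S.~Hermiller,
\emph{Unknotting number is not additive under connected sum},
arXiv:2506.24088.

\bibitem[Erl99]{Erl99}
D.~Erle,
\emph{Calculation of the signature of a 3-braid link},
Kobe J.~Math.\ \textbf{16} (1999) 161--175.

\bibitem[Gre09]{Gre09}
J.~Greene,
\emph{On closed 3-braids with unknotting number one},
arXiv:0902.1573.

\bibitem[Kin68]{Kin68}
J.F.C.~Kingman,
\emph{The ergodic theory of subadditive stochastic processes},
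J.~Roy.\ Statist.\ Soc.\ Ser.~B \textbf{30} (1968) 499--510.

\bibitem[LL13]{LL13}
E.-K.~Lee and S.-J.~Lee,
\emph{Unknotting number and genus of 3-braid knots},
arXiv:1305.3455.

\bibitem[Liv04]{Liv04}
C.~Livingston,
\emph{Computations of the Ozsv\'ath--Szab\'o knot concordance invariant},
Geom.\ Topol.\ \textbf{8} (2004) 735--742.

\bibitem[Mur74]{Mur74}
K.~Murasugi,
\emph{On closed 3-braids},
Mem.\ Amer.\ Math.\ Soc.\ \textbf{151} (1974).

\bibitem[OS03]{OS03}
P.~Ozsv\'ath and Z.~Szab\'o,
\emph{Knot Floer homology and the four-ball genus},
Geom.\ Topol.\ \textbf{7} (2003) 615--639.

\bibitem[Rud93]{Rud93}
L.~Rudolph,
\emph{Quasipositivity as an obstruction to sliceness},
Bull.\ Amer.\ Math.\ Soc.\ \textbf{29} (1993) 51--59.

\bibitem[Xu92]{Xu92}
P.~Xu,
\emph{The genus of closed 3-braids},
J.~Knot Theory Ramifications \textbf{1} (1992) 303--326.

\end{thebibliography}
\end{document}
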